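\documentclass[11pt,parskip=half]{scrartcl}

\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newlist{tfae}{enumerate}{1}
\setlist[tfae,1]{label=(\roman*)}

\newcommand{\V}{\mathcal{V}}
\newcommand{\catX}{\mathsf{X}}
\newcommand{\catY}{\mathsf{Y}}
\newcommand{\CH}{\mathsf{CompHaus}}
\newcommand{\VCH}{\V\text{-}\mathsf{CatCH}}
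\newcommand{\ftD}{\mathsf{D}}
\newcommand{\ftF}{\mathsf{F}}
\newcommand{\ftG}{\mathsf{G}}
\newcommand{\ftH}{\mathsf{H}}
\newcommand{\ftK}{\mathsf{K}}
\newcommand{\ftR}{\mathsf{R}}
\newcommand{\ftS}{\mathsf{S}}
\newcommand{\ftU}{\mathsf{U}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\upc}{{\uparrow}}
\newcommand{\downc}{{\downarrow}}
\newcommand{\df}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\CoAlg}{CoAlg}
\DeclareMathOperator{\ls}{limsup}

\usepackage[colorlinks=true]{hyperref}

\begin{document}

\title{Hausdorff coalgebras over arbitrary quantales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Hofmann and Nora proved that Hausdorff polynomial functors on
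  quantale-enriched compact Hausdorff spaces have complete categories of
  coalgebras, provided that the quantale is completely distributive and its unit
  is approximated. We remove both assumptions. First, we show that every
  quotient of a lifting of a well-behaved functor on compact Hausdorff spaces has
  a complete category of coalgebras. Secondly, we deduce that, over every unital
  quantale, the category of coalgebras of a Hausdorff polynomial functor is
  (co)complete, and we prove that its cofree coalgebras are obtained in $\omega$
  steps. Here the Hausdorff structure is replaced by the least structure above
  it that is compatible with the topology. Finally, we determine exactly when
  this replacement changes nothing: the underlying lattice has to satisfy a
  distributive law for ultrafilters. The same law is necessary and sufficient for
  the Hausdorff functor to preserve codirected limits, and also for it to
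  preserve embeddings.
\end{abstract}

\tableofcontents

\section{Introduction}

When the states of a non-deterministic system are compared by a distance, the
powerset functor gives way to functors built on the Hausdorff distance, and it is
often useful to let distances take values in a quantale $\V$ (see
\cite{Law73,ACT10,Stu10}). Limits of coalgebras for powerset-like functors have
been studied in three settings relevant to us:
\begin{enumerate}
\item over metric spaces and $\V$-categories, where the functor of all increasing
  subsets has no terminal coalgebra \cite{HN20}, while polynomials in the functor
  of compact subsets of a metric space have one, reached in $\omega+\omega$ steps
  \cite{AMM};
\item over Hausdorff spaces, where polynomials in the Vietoris functor have
  complete categories of coalgebras \cite{HNN19} and terminal coalgebras reached
  in $\omega$ steps \cite{AMM};
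\item and over the category $\VCH$ of $\V$-categories with a compatible compact
  Hausdorff topology \cite{Tho09,HR18,HN20}, which contains both Nachbin's
  ordered compact spaces \cite{Nac65} and the compact metric spaces for suitable
  choices of $\V$.
\end{enumerate}

This paper belongs to the third setting. The main theorem of Hofmann and Nora
\cite[Section~4.2]{HN20} says that the category of coalgebras of a Hausdorff
polynomial functor on $\VCH$ is complete and cocomplete, for a commutative and
unital quantale $\V$ such that
\begin{itemize}
\item the lattice $\V$ is completely distributive, and
\item the elements totally below the unit $k$ form a directed set.
\end{itemize}
The second condition fails for every product of two non-trivial quantales, so it
excludes spaces with two metrics. The first one excludes the non-distributive
finite quantales, the ideals of $\ZZ$, and both the open and the closed subsets
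of $\RR$. The later work on these spaces that we know of either retains complete
distributivity \cite{HN23} or treats the metric case \cite{AH25,AH26}.

Our aim is to dispense with all assumptions on $\V$. The definition of $\VCH$
used in \cite{HN20} can be read over any quantale. The Hausdorff structure,
however, need not be compatible with the Vietoris topology, and we define the
Hausdorff functor $\ftH$ by means of the least compatible structure above it. We
obtain the following results for \emph{every} unital quantale.
\begin{itemize}
\item The category of coalgebras of a Hausdorff polynomial functor on $\VCH$ is
  complete, cocomplete and comonadic over $\VCH$, even if infinite products and
  sums of functors are allowed (Theorem~\ref{t:main}).
\item If only finite sums are used, then the terminal coalgebra and all cofree
  coalgebras are obtained in $\omega$ steps (Theorem~\ref{t:omega}). No smaller
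  number of steps suffices.
\item The construction of \cite{HN20} defines a functor without any correction,
  and then agrees with $\ftH$, if and only if every proper filter $\ff$ on the
  set $\V$ satisfies
  \[
    \bigwedge_{S\in\ff}\bigvee S
    =\bigvee_{\substack{\fv\supseteq\ff\\ \fv\text{ ultrafilter}}}
    \ \bigwedge_{S\in\fv}\bigvee S.
  \]
  This law is also equivalent to $\ftH$ preserving codirected limits, and to
  $\ftH$ preserving embeddings (Theorem~\ref{t:sharp}).
\end{itemize}
The law holds in all completely distributive lattices, in all finite lattices and
in all lattices of closed sets. In particular, our first result contains the
theorem of \cite{HN20}.

The proof in \cite{HN20} rests on the preservation of codirected limits and of
embeddings. Our third result shows that this route is closed when the law fails;
in fact, no functor that agrees with the Hausdorff construction on finite spaces
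can then preserve codirected limits. In Section~\ref{sec:quot} we use instead
that $\ftH$ is a quotient of a lifting of the Vietoris functor. There, coalgebras
are lifted along a surjective natural transformation, a technique known for
functors on sets \cite{GS02}, and limits are obtained from a solution set, as in
\cite{HNN19}. Convergence in $\omega$ steps comes from approximating the identity
by maps that factor through the finite stages of the terminal sequence. This idea
is familiar from \cite{SP82,Bar93,Wor05}. What makes it work here, with no
continuity of the functor, is the semicontinuity of the $\V$-category structure.

In Section~\ref{sec:hpf} we apply these tools to Hausdorff polynomial functors,
and Section~\ref{sec:cod} is devoted to the law above. Background material is
collected in Appendix~\ref{sec:app}.

\section{Quotients of functorial liftings}
\label{sec:quot}

Throughout this section, $|{-}|\colon\catX\to\CH$ is a fibre-small topological
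functor (see \cite{AHS90}). Thus $\catX$ is complete and cocomplete, and $|{-}|$
preserves limits and colimits. We write $\ftD\colon\CH\to\catX$ for the functor
of discrete structures: $|\ftD Z|=Z$, and every continuous map $Z\to|X|$ is a
morphism $\ftD Z\to X$. We do not distinguish in notation between a morphism and
its underlying map.

\begin{definition}
  Let $\kappa$ be an infinite regular cardinal. A functor $\ftG\colon\CH\to\CH$
  is \df{$\kappa$-admissible} if it preserves injections, surjections and
  $\kappa$-codirected limits. It is \df{admissible} if it is $\kappa$-admissible
  for some $\kappa$.
\end{definition}

\begin{lemma}\label{l:adm}
  The identity functor, the constant functors and the Vietoris functor $\ftK$ are
  $\aleph_0$-admissible. The $\kappa$-admissible functors are closed under
  composition, products and finite sums. The admissible functors are closed under
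  composition, products and arbitrary sums.
\end{lemma}
\begin{proof}
  For $\ftK$ see Lemma~\ref{l:ch}. Products commute with limits, finite sums
  commute with codirected limits, and both preserve injections and surjections.
  Since a $\kappa$-admissible functor is $\lambda$-admissible for all regular
  $\lambda\ge\kappa$, it remains to consider infinite sums.

  A sum in $\CH$ is the \v{C}ech--Stone compactification of the topological sum.
  Sums of surjections are epimorphisms, hence surjective, and sums of injections
  are injective by Tietze's theorem. The category $\CH^\op$ is locally
  $\aleph_1$-presentable \cite{GU71}. Hence, for regular $\kappa\ge\aleph_1$,
  sums of fewer than $\kappa$ spaces commute with $\kappa$-codirected limits
  \cite[Proposition~1.59]{AR94}.
\end{proof}

\begin{definition}
  A functor $\ftF\colon\catX\to\catX$ is \df{covered} by $\ftG\colon\CH\to\CH$ if
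  there is a natural transformation
  \[
    q_X\colon\ftG|X|\longrightarrow|\ftF X|
  \]
  with surjective components. We use the same term for endofunctors of full
  subcategories of $\catX$.
\end{definition}

Every strict lifting of $\ftG$ is covered by $\ftG$. Note that nothing is required
of the structure that $\ftF X$ carries, and that $\ftF$ need not preserve
injections.

\begin{lemma}\label{l:smallG}
  Let $\ftG$ be admissible and let $L$ be a compact Hausdorff space. There is a
  cardinal $\lambda$ such that, for every $\ftG$-coalgebra $(P,g)$, every
  continuous map $P\to L$ factors through a surjective homomorphism from $(P,g)$
  onto a coalgebra with at most $\lambda$ points.
\end{lemma}
\begin{proof}
  Suppose that $\ftG$ is $\kappa$-admissible. Then $L\times\ftG(-)$ preserves
  limits of $\kappa^\op$-chains, so it has a terminal coalgebra $C$ by the dual
  of \cite{Ada74}. Let $\lambda$ be the cardinality of $C$. A continuous map
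  $f\colon P\to L$ turns $P$ into a coalgebra for $L\times\ftG(-)$, and so $f$
  factors through a homomorphism of $\ftG$-coalgebras $P\to C$. Write the latter
  as $i\cdot e$, with $e\colon P\to Z$ surjective and $i\colon Z\to C$ injective.
  As $\ftG i$ is injective, $\ftG e\cdot g$ is constant on the fibres of the
  quotient map $e$. It therefore induces a coalgebra structure on $Z$ for which
  $e$ is a homomorphism.
\end{proof}

\begin{proposition}\label{p:smallF}
  Let $\ftF\colon\catX\to\catX$ be covered by an admissible functor, and let $X$
  be an object of $\catX$. There is a cardinal $\lambda$ such that, for every
  $\ftF$-coalgebra $(Y,c)$, every morphism $f\colon Y\to X$ factors through a
  surjective homomorphism from $(Y,c)$ onto a coalgebra with at most $\lambda$
  points.
\end{proposition}
\begin{proof}
  Let $q$ exhibit $\ftF$ as covered by the admissible functor $\ftG$, and take
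  $\lambda$ from Lemma~\ref{l:smallG} with $L=|X|$. A $\ftG$-coalgebra $(P,g)$
  gives an $\ftF$-coalgebra $(\ftD P,q_{\ftD P}\cdot g)$ and, by naturality of
  $q$, this assignment sends homomorphisms to homomorphisms.

  Choose a continuous surjection $p\colon P\to|Y|$ with $P$ projective
  (Lemma~\ref{l:ch}). The map $q_Y\cdot\ftG p$ is surjective, so there is a
  continuous map $g\colon P\to\ftG P$ with $q_Y\cdot\ftG p\cdot g=c\cdot p$. Then
  \[
    \ftF p\cdot q_{\ftD P}\cdot g=q_Y\cdot\ftG p\cdot g=c\cdot p,
  \]
  that is, $p\colon\ftD P\to Y$ is a homomorphism of $\ftF$-coalgebras. By
  Lemma~\ref{l:smallG}, $f\cdot p=f_0\cdot e$ for a surjective homomorphism of
  $\ftG$-coalgebras $e\colon P\to Z$, where $Z$ has at most $\lambda$ points and
  $f_0\colon Z\to|X|$ is continuous. Form the pushout
  \[
    \begin{tikzcd}[row sep=large,column sep=large]
      \ftD P\ar[r,"e"]\ar[d,"p"'] & \ftD Z\ar[d,"p'"]\\
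      Y\ar[r,"e'"'] & Y'
    \end{tikzcd}
  \]
  in $\CoAlg(\ftF)$. It is also a pushout in $\catX$ and in $\CH$. Since $e$ and
  $p$ are surjective, so are $e'$ and $p'$; in particular, $Y'$ has at most
  $\lambda$ points. Finally, the morphisms $f\colon Y\to X$ and
  $f_0\colon\ftD Z\to X$ induce $f'\colon Y'\to X$ with $f=f'\cdot e'$.
\end{proof}

\begin{theorem}\label{t:complete}
  If $\ftF\colon\catX\to\catX$ is covered by an admissible functor, then
  $\CoAlg(\ftF)$ is complete and cocomplete, and the forgetful functor
  $\CoAlg(\ftF)\to\catX$ is comonadic.
\end{theorem}
\begin{proof}
  The forgetful functor creates colimits, so $\CoAlg(\ftF)$ is cocomplete. Recall
  that a cocomplete, locally small category has a terminal object as soon as it
  has a set of objects such that every object admits a morphism to one of them
  (the dual of \cite[Section~V.6, Theorem~1]{Mac71}).

  Consider a small diagram $(X_i,c_i)_{i\in I}$ in $\CoAlg(\ftF)$. The category of
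  cones over it is cocomplete. Take $\lambda$ from Proposition~\ref{p:smallF} with
  $X=\prod_iX_i$. Given a cone $(f_i\colon(Y,c)\to(X_i,c_i))_i$, we can write
  $f_i=f_i'\cdot e'$, where $e'\colon(Y,c)\to(Y',c')$ is a surjective homomorphism
  and $Y'$ has at most $\lambda$ points. We have
  \[
    c_i\cdot f_i'\cdot e'=\ftF f_i'\cdot\ftF e'\cdot c=\ftF f_i'\cdot c'\cdot e'.
  \]
  As $e'$ is an epimorphism, the $f_i'$ are homomorphisms and form a cone. By
  fibre-smallness there is, up to isomorphism, only a set of cones whose vertex
  has at most $\lambda$ points. Hence there is a terminal cone.

  The same argument applies to the category of coalgebras equipped with a morphism
  to a given object $X$, and yields the cofree coalgebra over $X$. So the
  forgetful functor has a right adjoint. It creates absolute equalisers, and is
  therefore comonadic by Beck's theorem.
\end{proof}

\begin{corollary}\label{c:reflective}
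  Let $\catY$ be a full reflective subcategory of $\catX$ with surjective
  reflection maps. If $\ftF\colon\catY\to\catY$ is covered by an admissible
  functor, then $\CoAlg(\ftF)$ is complete and cocomplete.
\end{corollary}
\begin{proof}
  Choose the reflection $\eta_X\colon X\to\ftR X$ to be the identity for $X$ in
  $\catY$. If $\ftF$ is covered by $\ftG$ via $q$, then the endofunctor $\ftF\ftR$
  of $\catX$ is covered by $\ftG$ via $q_{\ftR X}\cdot\ftG\eta_X$. Every coalgebra
  $c\colon X\to\ftF\ftR X$ factors uniquely as $\bar c\cdot\eta_X$, and
  $\eta_X\colon(X,c)\to(\ftR X,\bar c)$ is a reflection into the full subcategory
  $\CoAlg(\ftF)$ of $\CoAlg(\ftF\ftR)$. Now apply Theorem~\ref{t:complete}.
\end{proof}

We turn to the terminal sequence, starting with a remark on codirected limits in
general.

\begin{lemma}\label{l:surj}
  Let $\ftF\colon\catX\to\catX$ be covered by an $\aleph_0$-admissible functor
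  $\ftG$. For every codirected limit $X=\lim_iX_i$, the comparison morphism
  $\ftF X\to\lim_i\ftF X_i$ is surjective.
\end{lemma}
\begin{proof}
  Its composite with $q_X$ is the map
  $\ftG|X|\cong\lim_i\ftG|X_i|\to\lim_i|\ftF X_i|$ induced by the surjections
  $q_{X_i}$. This map is surjective by Lemma~\ref{l:ch}.
\end{proof}

Put $T_n=\ftF^n1$, let $t_0\colon T_1\to1$ be the unique morphism, and put
$t_{n+1}=\ftF t_n$. Let $(\pi_n\colon T\to T_n)_{n<\omega}$ be the limit of this
chain, and define $m\colon\ftF T\to T$ by $\pi_{n+1}\cdot m=\ftF\pi_n$. If $m$ is
invertible, then $m^{-1}$ is a terminal coalgebra \cite{Ada74}, and one says that
the terminal coalgebra is \df{obtained in $\omega$ steps}.

\begin{proposition}\label{p:approx}
  Let $\ftF\colon\catX\to\catX$ be covered by an $\aleph_0$-admissible functor
  $\ftG$, and suppose that there is a morphism $\ftF1\to\ftF\ftF1$. Then $m$ is
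  surjective, and there are morphisms $\rho_n\colon T\to\ftF T$ such that the
  sequence $(\rho_n(m(u)))_n$ converges to $u$, for every point $u$ of $\ftF T$.
\end{proposition}
\begin{proof}
  Surjectivity is an instance of Lemma~\ref{l:surj}. A coalgebra structure
  $\gamma$ on $T_1$ gives a cone $(\gamma_n\colon T_1\to T_n)_n$, where
  $\gamma_{n+1}=\ftF\gamma_n\cdot\gamma$, and so a morphism $s_0\colon T_1\to T$.
  Define $s_n\colon T_{n+1}\to T$ recursively by $s_{n+1}=m\cdot\ftF s_n$. Then
  $\pi_n\cdot s_n=t_n$: this is trivial for $n=0$, and
  \[
    \pi_{n+1}\cdot s_{n+1}=\ftF\pi_n\cdot\ftF s_n=\ftF t_n=t_{n+1}.
  \]
  Hence $r_n=s_n\cdot\pi_{n+1}\colon T\to T$ satisfies $\pi_j\cdot r_n=\pi_j$ for
  all $j\le n$. Put $\rho_n=\ftF s_n\cdot\pi_{n+2}$, so that
  $\rho_n\cdot m=\ftF r_n$.

  Write a point $u$ of $\ftF T$ as $q_T(u')$. For $n\ge j$, the points
  $\ftG r_n(u')$ and $u'$ have the same image under $\ftG\pi_j$. Since
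  $\ftG|T|=\lim_j\ftG|T_j|$, the sequence $(\ftG r_n(u'))_n$ converges to $u'$.
  Therefore $\ftF r_n(u)=q_T(\ftG r_n(u'))$ converges to $u$.
\end{proof}

\section{Hausdorff polynomial functors on
  \texorpdfstring{$\VCH$}{V-CatCH}}
\label{sec:hpf}

From now on $(\V,\otimes,k)$ is an arbitrary unital quantale. We do not even
assume that $\otimes$ is commutative.

\subsection{The Hausdorff functor over an arbitrary quantale}

Filters are always proper. For a filter $\ff$ on a set $Z$ and a map
$\varphi\colon Z\to\V$, we put
\[
  \ls_\ff\varphi=\bigwedge_{S\in\ff}\bigvee\varphi(S).
\]
For a filter $\ff$ on the set $\V$, we write
$\xi(\ff)=\bigwedge_{S\in\ff}\bigvee S$.

\begin{definition}\label{d:vch}
  A map $\varphi\colon Z\to\V$ on a compact Hausdorff space is \df{upper
    semicontinuous} if $\ls_\fw\varphi\le\varphi(z)$ whenever an ultrafilter
  $\fw$ converges to $z$. A \df{$\V$-categorical compact Hausdorff space} is a
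  $\V$-category $(X,a)$ with a compact Hausdorff topology on $X$ such that
  $a\colon X\times X\to\V$ is upper semicontinuous. These spaces and the
  continuous $\V$-functors form the category $\VCH$.
\end{definition}

\begin{remark}
  For completely distributive $\V$ this is the definition of
  \cite[Section~4.1]{HN20}. There the set $\ftU X$ of ultrafilters on $X$ carries
  the structure of \cite{Hof07},
  \[
    (\fx,\fy)\longmapsto\bigvee\{\ls_\fw a\mid\fw\in\ftU(X\times X)
    \text{ has projections }\fx\text{ and }\fy\},
  \]
  and the convergence map $\ftU X\to X$ is required to be a $\V$-functor.
  Definition~\ref{d:vch} spells out this requirement.
\end{remark}

The forgetful functor $\VCH\to\CH$ is topological and fibre-small
(Proposition~\ref{p:top}), so the results of Section~\ref{sec:quot} apply to it.

For a $\V$-category $(X,a)$ and $A,B\subseteq X$, the \df{Hausdorff structure} is
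given by
\[
  h_a(A,B)=\bigwedge_{y\in B}\bigvee_{x\in A}a(x,y).
\]
It is a $\V$-category structure (see \cite{ACT10}). Indeed, $k\le h_a(A,A)$, and
for $z\in C$ we have
\[
  h_a(A,B)\otimes h_a(B,C)\le\bigvee_{y\in B}h_a(A,B)\otimes a(y,z)
  \le\bigvee_{y\in B}\bigvee_{x\in A}a(x,y)\otimes a(y,z)\le\bigvee_{x\in A}a(x,z).
\]
Let now $(X,a)$ be in $\VCH$. The upper semicontinuous $\V$-category structures on
the Vietoris space $\ftK X$ are closed under infima, so there is a least one above
$h_a$. We denote it by $\bar h_a$. If $X$ is finite, then $\bar h_a=h_a$.

For a morphism $f\colon(X,a)\to(Y,b)$, the map
$(A,B)\mapsto\bar h_b(f(A),f(B))$ is an upper semicontinuous $\V$-category
structure on $\ftK X$ above $h_a$. Therefore
\begin{equation}\label{e:functor}
  \bar h_a(A,B)\le\bar h_b(f(A),f(B)),
\end{equation}
and $\bar\ftK(X,a)=(\ftK X,\bar h_a)$ defines a strict lifting of $\ftK$ to $\VCH$.

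\begin{definition}
  The \df{Hausdorff functor} is $\ftH=\ftS\bar\ftK\colon\VCH\to\VCH$, where $\ftS$
  is the separated reflection of Proposition~\ref{p:sep}.
\end{definition}

Thus the points of $\ftH X$ are equivalence classes $[A]$ of closed sets, the
structure of $\ftH X$ takes the value $\bar h_a(A,B)$ at $([A],[B])$, and
$\ftH f[A]=[f(A)]$. In Proposition~\ref{p:same} we show that $\ftH$ is the functor
of \cite{HN20} for a class of quantales that includes all completely distributive
ones.

\subsection{Limits of Hausdorff polynomial coalgebras}

\begin{definition}
  The \df{Hausdorff polynomial} functors form the smallest class of endofunctors
  of $\VCH$ that contains the identity and the constant functors and is closed
  under $\ftF\mapsto\ftH\ftF$, arbitrary products and finite sums. Allowing
  arbitrary sums as well, we obtain the \df{generalised Hausdorff polynomial}
  functors.
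\end{definition}

Both classes are closed under composition, by induction on the outer factor.

\begin{lemma}\label{l:covered}
  Every Hausdorff polynomial functor is covered by an $\aleph_0$-admissible
  functor, and every generalised Hausdorff polynomial functor is covered by an
  admissible functor.
\end{lemma}
\begin{proof}
  We argue by induction, using Lemma~\ref{l:adm}. The identity and the constant
  functors are strict liftings of functors of the same kind. If $\ftF$ is covered
  by $\ftG$ via $q$, then $\ftH\ftF$ is covered by $\ftK\ftG$ via
  \[
    \ftK\ftG|X|\xrightarrow{\quad\ftK q_X\quad}\ftK|\ftF X|
    \xrightarrow{\quad[-]\quad}|\ftH\ftF X|.
  \]
  Finally, $|{-}|$ preserves products and sums, and products and sums of
  surjections in $\CH$ are surjective.
\end{proof}

Together with Theorem~\ref{t:complete}, this gives our first main result.

\begin{theorem}\label{t:main}
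  Let $\V$ be a unital quantale and let $\ftF$ be a generalised Hausdorff
  polynomial functor on $\VCH$. Then $\CoAlg(\ftF)$ is complete and cocomplete,
  and the forgetful functor $\CoAlg(\ftF)\to\VCH$ is comonadic.
\end{theorem}

To apply Proposition~\ref{p:approx} we need a coalgebra structure on $\ftF1$. If
$k\neq\top$, a point of $\ftF1$ need not define a morphism $1\to\ftF1$, so we
argue as follows.

\begin{lemma}\label{l:strength}
  For every Hausdorff polynomial functor $\ftF$ and every $X$ in $\VCH$, there is
  a morphism $\ftF1\times X\to\ftF X$. In particular, there is a morphism
  $\ftF1\to\ftF\ftF1$.
\end{lemma}
\begin{proof}
  We use induction on $\ftF$. For the identity and for the constant functors, take
  a projection. For $\ftH\ftF$, take the constant map with value $[\varnothing]$,
  which is a $\V$-functor because the Hausdorff structure takes the value $\top$
  at $(\varnothing,\varnothing)$. For a product, work in each component. For a
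  sum, use the isomorphism $(A+B)\times X\cong A\times X+B\times X$. For the last
  assertion, put $X=\ftF1$ and compose with the diagonal.
\end{proof}

\begin{theorem}\label{t:omega}
  Let $\V$ be a unital quantale and let $\ftF$ be a Hausdorff polynomial functor
  on $\VCH$. The terminal coalgebra of $\ftF$ is obtained in $\omega$ steps. So is
  the cofree $\ftF$-coalgebra over any object $X$, that is, the terminal coalgebra
  of $X\times\ftF(-)$.
\end{theorem}
\begin{proof}
  As $X\times\ftF(-)$ is again Hausdorff polynomial, it suffices to prove the
  first claim. By Lemmas~\ref{l:covered} and~\ref{l:strength},
  Proposition~\ref{p:approx} applies. So $m\colon\ftF T\to T$ is surjective, and
  we have morphisms $\rho_n\colon T\to\ftF T$ with $\rho_n(m(u))\to u$ for all
  $u$. Since limits of sequences in $\ftF T$ are unique, $m$ is injective.

  Let $a$ and $b$ be the structures of $\ftF T$ and $T$, let $u,v\in\ftF T$, and
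  put $w=b(m(u),m(v))$. Each $\rho_n$ is a $\V$-functor, hence
  \[
    w\le a\bigl(\rho_n(m(u)),\rho_n(m(v))\bigr)\qquad\text{for all }n.
  \]
  The set of pairs $(u',v')$ with $w\le a(u',v')$ is closed
  (Lemma~\ref{l:usc}), so $w\le a(u,v)$. Thus $m$ is a bijective embedding, hence
  an isomorphism.
\end{proof}

\begin{corollary}
  Let $\catY$ be a full subcategory of $\VCH$ closed under products and domains of
  embeddings, and let $\ftF$ be a Hausdorff polynomial functor that restricts to
  $\catY$. The restriction has a complete and cocomplete category of coalgebras,
  and its cofree coalgebras are obtained in $\omega$ steps.
\end{corollary}
\begin{proof}
  The subcategory $\catY$ is reflective with surjective reflection maps
  \cite[Theorem~16.8]{AHS90}, so Corollary~\ref{c:reflective} applies. The limits
  used in Theorem~\ref{t:omega} lie in $\catY$.
\end{proof}

The separated spaces form such a subcategory, and so do the Priestley spaces of
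\cite{HN20,HN23}.

\begin{example}
  The bound $\omega$ is optimal for every non-trivial $\V$. Indeed, by induction,
  $\ftH^n1$ is a chain with $n+1$ elements whose structure takes values in
  $\{\bot,\top\}$ (compare \cite[Section~4.2]{HN20}). So no map
  $\ftH^{n+1}1\to\ftH^n1$ is invertible.
\end{example}

\begin{remark}
  If $\ftF$ involves only finite constants, products and sums, then all spaces
  $\ftF^n1$ are finite. The terminal coalgebra is then the limit of finite
  $\V$-categories computed with $h_a$ itself, whatever the quantale.
\end{remark}

\begin{remark}
  Theorems~\ref{t:main} and~\ref{t:omega} do not depend on how the Hausdorff
  structure is made compatible with the topology. Their proofs use only that
  $\ftH$ is covered by $\ftK$ and that the structure of $\ftH X$ takes the value
  $\top$ at $([\varnothing],[\varnothing])$. They apply equally to $\bar\ftK$, and
  to the functor obtained in the same way from the two-sided structure
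  $h_a(A,B)\wedge\bigwedge_{x\in A}\bigvee_{y\in B}a(x,y)$.
\end{remark}

\section{The Hausdorff functor and codirected limits}
\label{sec:cod}

We now determine the quantales for which $\bar h_a=h_a$ always holds, and those
for which $\ftH$ preserves codirected limits. The two classes coincide, and
membership depends only on the underlying lattice.

\subsection{Ultradistributive lattices}

Let $\beta\V$ be the compact Hausdorff space of ultrafilters on the set $\V$. For
a filter $\ff$ on $\V$, the set $A_\ff=\{\fv\in\beta\V\mid\ff\subseteq\fv\}$ is
closed and non-empty, and $\ff$ is the intersection of its members. We always have
$\bigvee\xi(A_\ff)\le\xi(\ff)$.

\begin{definition}
  We call the complete lattice $\V$ \df{ultradistributive} if
  $\xi(\ff)=\bigvee\xi(A_\ff)$ for every filter $\ff$ on the set $\V$.
\end{definition}

The second assertion below is an analogue of Dini's theorem. For completely
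distributive $\V$, it is the core of the proof in \cite{HN20} that the Hausdorff
functor preserves codirected limits.

\begin{lemma}\label{l:dini}
  Let $\V$ be ultradistributive and let $Z$ be a compact Hausdorff space.
  \begin{enumerate}
  \item\label{i:nbhd} If $\varphi\colon Z\to\V$ is upper semicontinuous and
    $A\subseteq Z$ is closed, then
    $\bigvee\varphi(A)=\bigwedge_N\bigvee\varphi(N)$, where $N$ runs through the
    neighbourhoods of $A$.
  \item\label{i:dini} For every codirected family
    $(\varphi_i\colon Z\to\V)_{i\in I}$ of upper semicontinuous maps,
    \[
      \bigwedge_{i\in I}\bigvee_{z\in Z}\varphi_i(z)
      =\bigvee_{z\in Z}\bigwedge_{i\in I}\varphi_i(z).
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\ff$ be a filter on a set $W$ and let $\psi\colon W\to\V$ be a map. Then
  $\ls_\ff\psi=\xi(\psi(\ff))$, where $\psi(\ff)$ is the image filter. Every
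  ultrafilter containing $\psi(\ff)$ is the image of an ultrafilter containing
  $\ff$. Consequently,
  \begin{equation}\label{e:ls}
    \ls_\ff\psi=\bigvee\{\ls_\fw\psi\mid\fw\supseteq\ff\text{ is an ultrafilter}\}.
  \end{equation}
  In both assertions one inequality is trivial, and we may assume that $A$,
  respectively $Z$, is non-empty.

  For the first one, apply \eqref{e:ls} to $\varphi$ and the neighbourhood filter
  of $A$. An ultrafilter $\fw$ containing this filter converges to some $z\in A$,
  so that $\ls_\fw\varphi\le\varphi(z)\le\bigvee\varphi(A)$.

  For the second one, put $W=I\times Z$ and $\psi(j,z)=\varphi_j(z)$, and let
  $\ff$ be generated by the sets $W_i=\{(j,z)\mid\varphi_j\le\varphi_i\}$. Then
  $\ls_\ff\psi=\bigwedge_i\bigvee\varphi_i(Z)$. Let $\fw\supseteq\ff$ be an
  ultrafilter, let $\fx$ be its projection to $Z$, and let $z$ be the limit of
  $\fx$. For each $i$ we have $W_i\in\fw$, hence
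  $\ls_\fw\psi\le\ls_\fx\varphi_i\le\varphi_i(z)$. Thus
  $\ls_\fw\psi\le\bigwedge_i\varphi_i(z)$, and \eqref{e:ls} gives the claim.
\end{proof}

\begin{proposition}\label{p:suff}
  Suppose that, whenever $u\nleq v$ in $\V$, there is a lattice ideal $J$ with
  $v\in J$ and $u\notin J$ that meets every codirected set whose infimum lies in
  $J$. Then $\V$ is ultradistributive.
\end{proposition}
\begin{proof}
  Assume that $u=\xi(\ff)\nleq v=\bigvee\xi(A_\ff)$, and choose $J$ accordingly.
  For $\fv\in A_\ff$ we have $\xi(\fv)\in J$, so there is $S_\fv\in\fv$ with
  $\bigvee S_\fv\in J$. By compactness of $A_\ff$, some finite union $S$ of sets
  $S_\fv$ belongs to all members of $A_\ff$, hence to $\ff$. Then
  $u\le\bigvee S\in J$, a contradiction.
\end{proof}

\begin{example}\label{ex:yes}
  The hypothesis of Proposition~\ref{p:suff} says that the Scott-open filters of
  $\V^\op$ separate points. It holds in the following cases.
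  \begin{enumerate}
  \item The lattice $\V^\op$ is continuous (see \cite[Section~I-3]{GHK03}). This
    covers all completely distributive lattices and all finite lattices.
  \item $\V$ is the lattice of closed subsets of a topological space. Here $J$
    consists of the closed sets that miss a chosen point of $u\setminus v$. For
    instance, the closed subsets of a topological monoid form an
    ultradistributive quantale, with $A\otimes B=\overline{AB}$.
  \end{enumerate}
\end{example}

For distributive lattices our law takes a familiar form; laws of this type are
studied in \cite{KP89,Ern09}.

\begin{proposition}\label{p:distr}
  A distributive complete lattice $\V$ is ultradistributive if and only if, for
  every family $(F_j)_{j\in J}$ of non-empty finite subsets of $\V$,
  \begin{equation}\label{e:fin}
    \bigwedge_{j\in J}\bigvee F_j=\bigvee_{z\in\prod_jF_j}\ \bigwedge_{j\in J}z_j.
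  \end{equation}
\end{proposition}
\begin{proof}
  Let $\V$ be ultradistributive. For finite $L\subseteq J$, the map
  $\varphi_L(z)=\bigwedge_{j\in L}z_j$ on the compact space $\prod_jF_j$ is
  locally constant, and its supremum is $\bigwedge_{j\in L}\bigvee F_j$ by
  distributivity. Lemma~\ref{l:dini}(\ref{i:dini}) gives \eqref{e:fin}.

  Conversely, assume \eqref{e:fin} and let $\ff$ be a filter on $\V$. Let $J$ be
  the set of all finite families $j$ of subsets of $\V$ with $\bigcup j\in\ff$,
  and put $F_j=\{\bigvee S\mid S\in j\}$. Then
  $\xi(\ff)\le\bigwedge_j\bigvee F_j$. So it suffices to show that
  $\bigwedge_j\bigvee S_j\le\bigvee\xi(A_\ff)$ for every choice of sets
  $S_j\in j$. Suppose that every $\fv\in A_\ff$ has a member outside
  $\{S_j\mid j\in J\}$. By compactness, finitely many of these members form a
  family $j\in J$, which contradicts $S_j\in j$. Hence some $\fv\in A_\ff$ is
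  contained in $\{S_j\mid j\in J\}$, and $\bigwedge_j\bigvee S_j\le\xi(\fv)$.
\end{proof}

\begin{example}\label{ex:no}
  By Lemma~\ref{l:dini}(\ref{i:dini}) for a two-point space, an ultradistributive
  lattice satisfies $u\vee\bigwedge D=\bigwedge_{d\in D}(u\vee d)$ for codirected
  $D$. This fails for the ideals of $\ZZ$, with $u=3\ZZ$ and
  $D=\{2^n\ZZ\mid n\ge1\}$, and for the open subsets of $\RR$, with
  $u=\RR\setminus\{0\}$ and $D$ the set of open intervals around $0$. A complete
  Boolean algebra is ultradistributive only if it is atomic, as one sees by
  applying \eqref{e:fin} to the sets $\{b,\neg b\}$.
\end{example}

\subsection{The exact range of the Hausdorff construction}

We recall the construction of \cite{HN20}. For $A\subseteq X$, put
\[
  \upc A=\Bigl\{y\in X\Bigm|k\le\bigvee_{x\in A}a(x,y)\Bigr\},\qquad
  \downc A=\Bigl\{x\in X\Bigm|k\le\bigvee_{y\in A}a(x,y)\Bigr\}.
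\]
By the axioms of a $\V$-category, both operations are closure operators. A set $A$
is \df{increasing} if $A=\upc A$ and \df{decreasing} if $A=\downc A$. We have
$k\le h_a(A,B)$ if and only if $B\subseteq\upc A$, and therefore
\begin{equation}\label{e:up}
  h_a(A,B)=h_a(\upc A,\upc B).
\end{equation}
Let $\ftH_0X$ be the set of closed increasing subsets of $X$, with the structure
$h_a$ and the \df{hit-and-miss topology}. This topology is generated by the sets
$\{A\mid A\cap U\neq\varnothing\}$, for $U$ open with increasing complement, and
$\{A\mid A\subseteq W\}$, for $W$ open with decreasing complement. For a morphism
$f$, put $\ftH_0f(A)=\upc f(A)$.

\begin{proposition}\label{p:same}
  Let $\V$ be ultradistributive. Then $\bar h_a=h_a$ for every $(X,a)$ in $\VCH$.
  Moreover, $\ftH_0$ is an endofunctor of $\VCH$, and $[A]\mapsto\upc A$ is a
  natural isomorphism $\ftH\to\ftH_0$.
\end{proposition}
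\begin{proof}
  Let $C,M\subseteq X$ be closed. Every neighbourhood of $C\times M$ contains a
  product of neighbourhoods, so Lemma~\ref{l:dini}(\ref{i:nbhd}) gives
  \begin{equation}\label{e:tube}
    \bigvee a(C\times M)=\bigwedge_{C',M'}\bigvee a(C'\times M'),
  \end{equation}
  where $C'$ and $M'$ run through the closed neighbourhoods of $C$ and $M$.

  Let $\fw$ be an ultrafilter on $\ftK X\times\ftK X$ converging to $(A,B)$, let
  $y\in B$, and let $C'$ and $M'$ be closed neighbourhoods of $A$ and $y$. The
  pairs $(A',B')$ with $A'\subseteq C'$ and $B'\cap M'\neq\varnothing$ form a
  neighbourhood of $(A,B)$, on which $h_a$ is bounded by $\bigvee a(C'\times M')$.
  By \eqref{e:tube}, $\ls_\fw h_a\le\bigvee_{x\in A}a(x,y)$. Taking the infimum
  over $y\in B$, we see that $h_a$ is upper semicontinuous. Thus $\bar h_a=h_a$.

  It also follows from \eqref{e:tube} that $\upc A$ and $\downc A$ are closed for
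  closed $A$. Since $[A]=[B]$ if and only if $\upc A=\upc B$, the map
  $[A]\mapsto\upc A$ is a bijection $\ftH X\to\ftH_0X$. It preserves the structure
  by \eqref{e:up}, and it turns $\ftH f$ into $\ftH_0f$ because $[A]=[\upc A]$. As
  $\ftH X$ is a compact quotient of $\ftK X$, it remains to show that
  $\upc\colon\ftK X\to\ftH_0X$ is continuous and that $\ftH_0X$ is Hausdorff.

  If $U$ is open with increasing complement, then $\upc A$ meets $U$ if and only
  if $A$ does, which is an open condition on $A$. If $W$ is open, then
  $\{A\mid\upc A\nsubseteq W\}$ is the projection of the compact set
  $\{(A,y)\mid y\notin W,\ k\le h_a(A,\{y\})\}$, hence it is closed. This proves
  continuity.

  Let $A,B\in\ftH_0X$ and $y\in B\setminus A$. By \eqref{e:tube}, $A$ has a closed
  neighbourhood $N$ with $y\notin\upc N$, and every $z\notin A$ has a closed
  neighbourhood $M_z$ with $A\cap\downc M_z=\varnothing$. Finitely many of these,
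  say $M_1,\dots,M_n$, cover the complement of the interior of $N$. The sets
  \[
    \{A'\mid A'\cap\downc M_i=\varnothing\text{ for all }i\le n\}
    \qquad\text{and}\qquad
    \{B'\mid B'\nsubseteq\upc N\}
  \]
  are open in $\ftH_0X$ and contain $A$ and $B$, respectively. They are disjoint
  because every member of the first one is contained in $N$.
\end{proof}

For the converse we need some test objects. Let $Z$ be a compact Hausdorff space
and let $\varphi\colon Z\to\V$ be upper semicontinuous. We denote by $X(Z,\varphi)$
the space $Z+\{*\}$ with the structure
\[
  a(x,x)=k,\qquad a(z,*)=\varphi(z)\quad(z\in Z),\qquad
  a(x,y)=\bot\quad\text{otherwise}.
\]
This is a $\V$-category, and $a$ is upper semicontinuous by Lemma~\ref{l:usc}. If
$Z=\{\bullet\}$ and $\varphi(\bullet)=w$, we write $X(w)$. If $Z$ is non-empty and
$w=\bigvee\varphi(Z)$, then collapsing $Z$ is a morphism from $X(Z,\varphi)$ to the
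finite space $X(w)$. By \eqref{e:functor} and $h_a\le\bar h_a$, we obtain
\begin{equation}\label{e:test}
  \bar h_a(Z,\{*\})=\bigvee\varphi(Z)\qquad\text{in }X(Z,\varphi).
\end{equation}

\begin{theorem}\label{t:sharp}
  For a unital quantale $\V$, the following assertions are equivalent.
  \begin{tfae}
  \item\label{s:law} The lattice $\V$ is ultradistributive.
  \item\label{s:orig} The construction $\ftH_0$ of \cite{HN20} defines an
    endofunctor of $\VCH$.
  \item\label{s:equal} $\bar h_a=h_a$ for every $(X,a)$ in $\VCH$.
  \item\label{s:emb} $\ftH$ preserves embeddings.
  \item\label{s:cod} $\ftH$ preserves codirected limits.
  \item\label{s:poly} Every Hausdorff polynomial functor preserves codirected
    limits.
  \item\label{s:ext} Some endofunctor of $\VCH$ preserves codirected limits and is
    naturally isomorphic to $\ftH$ on finite spaces.
  \item\label{s:forget} The forgetful functor $\CoAlg(\ftH)\to\VCH$ preserves
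    codirected limits.
  \end{tfae}
\end{theorem}
\begin{proof}
  If $\V$ has only one element, then $\ftH$ and $\ftH_0$ are constant and all
  assertions hold. So we assume $k\neq\bot$.

  \ref{s:law}$\Rightarrow$\ref{s:orig} is Proposition~\ref{p:same}.

  \ref{s:orig}$\Rightarrow$\ref{s:equal}. Every subset of $\ftD|X|$ is increasing
  and decreasing, so the underlying space of $\ftH_0\ftD|X|$ is $\ftK X$. Applying
  $\ftH_0$ to the identity map $\ftD|X|\to X$, we find that
  $\upc\colon\ftK X\to\ftH_0X$ is well defined and continuous. By \eqref{e:up},
  $h_a$ is upper semicontinuous on $\ftK X\times\ftK X$.

  \ref{s:equal}$\Rightarrow$\ref{s:emb}. If $f\colon(X,a)\to(Y,b)$ is an
  embedding, then $h_a(A,B)=h_b(f(A),f(B))$. So $\ftH f$ is initial, and it is
  injective because $\ftH X$ is separated.

  \ref{s:law}$\Rightarrow$\ref{s:cod}. Let $(\pi_i\colon(X,a)\to(X_i,a_i))_i$ be a
  codirected limit and let $A,B\subseteq X$ be closed. For $y\in B$, we apply
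  Lemma~\ref{l:dini}(\ref{i:dini}) to the maps $x\mapsto a_i(\pi_i(x),\pi_i(y))$
  on $A$, and obtain
  \[
    \bigwedge_ih_{a_i}(\pi_i(A),\pi_i(B))
    =\bigwedge_{y\in B}\bigvee_{x\in A}\bigwedge_ia_i(\pi_i(x),\pi_i(y))
    =h_a(A,B).
  \]
  By Proposition~\ref{p:same}, the comparison morphism
  $\ftH X\to\lim_i\ftH X_i$ is therefore initial. It is injective because $\ftH X$
  is separated, and surjective by Lemma~\ref{l:surj}.

  \ref{s:cod}$\Leftrightarrow$\ref{s:poly} holds because products and finite sums
  commute with codirected limits. The implication
  \ref{s:cod}$\Rightarrow$\ref{s:ext} is trivial, and
  \ref{s:cod}$\Rightarrow$\ref{s:forget} holds because the forgetful functor
  creates the limits that $\ftH$ preserves.

  It remains to derive \ref{s:law} from each of \ref{s:emb}, \ref{s:ext} and
  \ref{s:forget}. Fix a filter $\ff$ on $\V$ and put
  \[
    A=A_\ff,\qquad w_0=\bigvee\xi(A),\qquad w_1=\xi(\ff).
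  \]
  We have to show that $w_1\le w_0$. For $S\subseteq\V$, let $\widehat S$ be the
  clopen set of all ultrafilters containing $S$. The map $\xi\colon\beta\V\to\V$
  is the infimum of the locally constant maps with value $\bigvee S$ on
  $\widehat S$ and $\top$ elsewhere, so it is upper semicontinuous. Put
  $X=X(A,\xi)$, and let $g\colon X\to X(w_0)$ be the morphism that collapses $A$.

  \ref{s:emb}$\Rightarrow$\ref{s:law}. We embed $X$ in $X(\beta\V,\xi)$, whose
  structure we call $b$. As $\xi$ sends the principal ultrafilter of $v$ to $v$,
  every $S\in\ff$ satisfies
  \[
    w_1\le\bigvee S\le h_b(\widehat S,\{*\})\le\bar h_b(\widehat S,\{*\}).
  \]
  The codirected family $(\widehat S)_{S\in\ff}$ converges in the Vietoris
  topology to its intersection $A$. By Lemma~\ref{l:usc},
  $w_1\le\bar h_b(A,\{*\})$. If $\ftH$ preserves the embedding, then the last
  value can be computed in $X$, where it is $w_0$ by \eqref{e:test}.

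  For the last two implications we write $X$ as a limit of finite spaces. Given a
  finite partition $P$ of the set $\V$, every ultrafilter contains exactly one
  block of $P$. Let $A_P$ be the set of blocks that belong to some $\fv\in A$, and
  put $\varphi_P(S)=\bigvee S$ and $X_P=X(A_P,\varphi_P)$. Under refinement, these
  spaces form a codirected diagram with surjective connecting maps. The maps
  $A\to A_P$ are surjective and separate points, and $\xi(\fv)$ is the infimum of
  the values $\varphi_P(S)$ at the blocks $S\in\fv$. Hence
  \[
    X=\lim\nolimits_PX_P\qquad\text{and}\qquad\ftD|X|=\lim\nolimits_P\ftD|X_P|.
  \]
  The union of the blocks in $A_P$ belongs to every $\fv\in A$, hence to $\ff$.
  Therefore the structure $a_P$ of $X_P$ satisfies
  \begin{equation}\label{e:w1}
    w_1\le\bigvee\varphi_P(A_P)=h_{a_P}(A_P,\{*\}).
  \end{equation}

  \ref{s:ext}$\Rightarrow$\ref{s:law}. Let $\ftF$ be such a functor, and identify
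  it with $\ftH$ on finite spaces. The families $([A_P])_P$ and $([\{*\}])_P$
  define points of $\ftF\ftD|X|=\lim_P\ftH\ftD|X_P|$. Let $u$ and $v$ be their
  images in $\ftF X=\lim_P\ftH X_P$. The components of $u$ and $v$ are again
  $[A_P]$ and $[\{*\}]$, so by \eqref{e:w1} the structure of $\ftF X$ at $(u,v)$
  is at least $w_1$. The composite of $\ftD|X|\to X$ and $g$ factors through
  $\ftD|X_P|$, for any $P$. It follows that $\ftF g(u)=[\{\bullet\}]$ and
  $\ftF g(v)=[\{*\}]$ in $\ftH X(w_0)$. Since $\ftF g$ is a $\V$-functor,
  $w_1\le w_0$.

  \ref{s:forget}$\Rightarrow$\ref{s:law}. Let $E$ be a copy of $X(w_1)$ with
  points $r$ and $s$, the structure at $(r,s)$ being $w_1$. On $Y_P=X_P+E$ define
  \[
    c_P(r)=[A_P],\qquad c_P(s)=[\{*\}],\qquad c_P(x)=[\varnothing]\quad(x\in X_P).
  \]
  By \eqref{e:w1}, $c_P\colon Y_P\to\ftH Y_P$ is a morphism, and the $(Y_P,c_P)$
  form a codirected diagram in $\CoAlg(\ftH)$. It has a limit by
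  Theorem~\ref{t:main}. By hypothesis, this limit is of the form $(Y,c)$ with
  $Y=X+E$. The formulas above, with $A$ in place of $A_P$, define a coalgebra
  structure on $\ftD|Y|$ for which the projections $\ftD|Y|\to Y_P$ are
  homomorphisms. So the identity map $\ftD|Y|\to Y$ is a homomorphism, which gives
  $c(r)=[A]$ and $c(s)=[\{*\}]$. Evaluating the $\V$-functor
  $\ftH(g+1_E)\cdot c$ at $(r,s)$, we obtain $w_1\le w_0$.
\end{proof}

\begin{corollary}
  If $\V$ is completely distributive, finite, or a lattice of closed sets, then
  every polynomial in the original Hausdorff functor $\ftH_0$ preserves codirected
  limits and has a complete and cocomplete category of coalgebras.
\end{corollary}
\begin{proof}
  Combine Example~\ref{ex:yes}, Proposition~\ref{p:same} and
  Theorems~\ref{t:main} and~\ref{t:sharp}.
\end{proof}

\begin{example}
  Let $\V$ be the quantale of ideals of $\ZZ$, and let $X_n=X(\{1,2\},\varphi_n)$
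  with $\varphi_n(1)=2^n\ZZ$ and $\varphi_n(2)=3\ZZ$. The identity maps form a
  chain $X_1\leftarrow X_2\leftarrow\cdots$ of three-point spaces. The Hausdorff
  structure at $(\{1,2\},\{*\})$ is $\ZZ$ in every $X_n$, and $3\ZZ$ in the limit
  $X$. Hence $\{1,2\}$ and $\{1,2,*\}$ are identified in every $\ftH X_n$ but not
  in $\ftH X$, and $\ftH X\to\lim_n\ftH X_n$ is not even injective. Nevertheless,
  by Theorem~\ref{t:omega}, every Hausdorff polynomial functor over this quantale
  preserves the limit of its own terminal sequence.
\end{example}

\appendix
\section{Appendix}
\label{sec:app}

We gather here the facts on compact Hausdorff spaces and on $\VCH$ that are used
above. For completely distributive $\V$, the results on $\VCH$ can be found in
\cite{Tho09,HR18,HN20}. We include proofs since we need them for all quantales.

The \df{Vietoris space} $\ftK Z$ of a compact Hausdorff space $Z$ consists of all
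closed subsets of $Z$. Its topology is generated by the sets
$\{A\mid A\subseteq U\}$ and $\{A\mid A\cap U\neq\varnothing\}$, for $U$ open. It
is compact Hausdorff, and $\ftK$ acts on maps by direct image. The following facts
are classical (see \cite{Eng89} and, for the third one, \cite{Zen70,HNN19}).

\begin{lemma}\label{l:ch}
  \begin{enumerate}
  \item The epimorphisms of $\CH$ are the surjections. Every compact Hausdorff
    space is a quotient of one that is projective with respect to surjections,
    namely of the \v{C}ech--Stone compactification of its underlying set.
  \item A natural transformation with surjective components between codirected
    diagrams in $\CH$ induces a surjection between their limits.
  \item The functor $\ftK$ preserves injections, surjections and codirected limits.
  \item A codirected family of closed subsets of $Z$ converges in $\ftK Z$ to its
    intersection.
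  \end{enumerate}
\end{lemma}

\begin{lemma}\label{l:usc}
  Let $Z$ be a compact Hausdorff space and let $\varphi\colon Z\to\V$ be a map.
  \begin{enumerate}
  \item Constant maps, and infima of upper semicontinuous maps, are upper
    semicontinuous.
  \item Let $p\colon Z'\to Z$ be in $\CH$. If $\varphi$ is upper semicontinuous,
    then so is $\varphi\cdot p$. The converse holds if $p$ is surjective.
  \item If $\varphi$ is upper semicontinuous on each of finitely many closed
    subsets and equal to $\bot$ outside their union, then $\varphi$ is upper
    semicontinuous. In particular, this holds for locally constant maps.
  \item If $\varphi$ is upper semicontinuous, then $\{z\mid v\le\varphi(z)\}$ is
    closed for every $v\in\V$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first assertion holds because $\ls_\fw$ is monotone and fixes constants. For
  the second one, note that $\ls_\fw(\varphi\cdot p)=\ls_{p(\fw)}\varphi$, that $p$
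  preserves limits of ultrafilters, and that ultrafilters lift along surjections.
  In the third one, an ultrafilter contains either one of the closed sets, in
  which case it converges to a point of that set, or the complement of their
  union, in which case its limit superior is $\bot$. Finally, a point $z$ in the
  closure of $C=\{z'\mid v\le\varphi(z')\}$ is the limit of an ultrafilter $\fw$
  containing $C$. Every member of $\fw$ meets $C$, so
  $v\le\ls_\fw\varphi\le\varphi(z)$.
\end{proof}

A \df{unital quantale} is a complete lattice $\V$ with a monoid structure
$(\otimes,k)$ such that $\otimes$ preserves suprema in each variable. A
\df{$\V$-category} is a set $X$ with a map $a\colon X\times X\to\V$ such that
$k\le a(x,x)$ and $a(x,y)\otimes a(y,z)\le a(x,z)$ for all $x,y,z\in X$. A map
$f\colon(X,a)\to(Y,b)$ is a \df{$\V$-functor} if $a(x,y)\le b(f(x),f(y))$ for all
$x,y\in X$. It is \df{initial} if equality always holds, and an \df{embedding} if
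it is moreover injective. A bijective embedding in $\VCH$ is an isomorphism.

\begin{proposition}\label{p:top}
  The forgetful functor $\VCH\to\CH$ is topological and fibre-small. The initial
  lift of a family of continuous maps $f_i\colon X\to(X_i,a_i)$ is
  \[
    a(x,y)=\bigwedge_ia_i(f_i(x),f_i(y)).
  \]
  The discrete structure takes the value $k$ on the diagonal and $\bot$ elsewhere.
  A finite sum is the disjoint union, with structure $\bot$ between different
  summands. Products distribute over finite sums, and finite sums commute with
  codirected limits.
\end{proposition}
\begin{proof}
  Each of the displayed or described structures satisfies the axioms of a
  $\V$-category, is upper semicontinuous by Lemma~\ref{l:usc}, and plainly has the
  required universal property. The last two assertions hold in $\CH$, and the
  formulas show that the canonical bijections are initial.
\end{proof}

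A $\V$-category $(X,a)$ is \df{separated} if the equivalence relation
\[
  x\sim y\quad\iff\quad k\le a(x,y)\ \text{ and }\ k\le a(y,x)
\]
is the identity.

\begin{proposition}\label{p:sep}
  The separated spaces form a reflective subcategory of $\VCH$. The reflection
  $\ftS X$ of $(X,a)$ is the quotient space $X/{\sim}$ with the structure
  $([x],[y])\mapsto a(x,y)$.
\end{proposition}
\begin{proof}
  The relation $\sim$ is closed by Lemma~\ref{l:usc}, so $X/{\sim}$ is compact
  Hausdorff. If $x\sim x'$ and $y\sim y'$, then
  \[
    a(x,y)\le a(x',x)\otimes a(x,y)\otimes a(y,y')\le a(x',y').
  \]
  So the structure is well defined, and it is upper semicontinuous by
  Lemma~\ref{l:usc} applied to the surjection
  $X\times X\to X/{\sim}\times X/{\sim}$. Every morphism from $X$ to a separated
  space is constant on equivalence classes, and therefore factors uniquely through
  $\ftS X$.
\end{proof}

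\end{document}
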